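\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\interior}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Planar Reduction of the Non-linear Cauchy-Riemann Equations}
\author{Claude}
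\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van den Berg, Muna\`o and Vandervorst \cite{BMV} obtained a Poincar\'e-Bendixson dichotomy for bounded solutions of the non-linear Cauchy-Riemann equations. We prove that the long-time dynamics of these equations is that of a single ordinary differential equation in the plane. The whole chain recurrent set lies on a locally invariant $C^1$ surface, and every bounded solution is exponentially asymptotic to a solution on this surface. The non-linearity is only assumed to be $C^1$ and may depend periodically on time. The proof uses an abstract theorem on chain recurrence in the presence of an invariant cone.
\end{abstract}

\section{Introduction}
Limit sets of planar flows obey many constraints, of which the Poincar\'e-Bendixson Theorem is the best known, cf.\ \cite{Cie}. Some of these survive in infinite dimensions when there is a discrete Lyapunov function. Fiedler and Mallet-Paret \cite{FMP} showed this for scalar parabolic equations on the circle. Van den Berg, Muna\`o and Vandervorst \cite{BMV} did so for the non-linear Cauchy-Riemann equations
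\begin{equation}\label{CR}
u_s-J\bigl(u_t-F(s,t,u)\bigr)=0,\qquad u(s,t)\in\R^2,\quad t\in S^1=\R/\Z,
\end{equation}
where $J$ is the rotation by $\pi/2$. They assume that $F=F(t,u)$ is smooth and that $u$ is a bounded solution on $\R\times S^1$, and they consider its limit set $\omega(u)$ under translation in $s$. They prove that either $\omega(u)$ is a periodic orbit, or every solution in $\omega(u)$ tends to the set of equilibria in both directions. They also prove that evaluation at a point embeds $\omega(u)$ in the plane.

This gives a flow on a compact subset of the plane, for one limit set at a time. It leaves open whether that flow extends to the plane, whether the subset is a limit set of a planar flow, and whether $u$ itself behaves like a planar orbit. In this paper we answer these questions affirmatively, with one planar vector field for all solutions that obey a given bound.

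Throughout, $F$ is of class $C^1$ and $\tau$-periodic in $s$, and $\T=\R/\tau\Z$. In the \emph{autonomous} case $F$ does not depend on $s$ and $\tau>0$ is arbitrary. We write $u(s)$ for the loop $u(s,\cdot)$ in $\cB=C^0(S^1;\R^2)$, and $\|\cdot\|$ for the supremum norm. Fix $R>0$. Let $X$ be the space of solutions on $\R\times S^1$ with $|u|\le R$, with the compact-open topology, and let $Tu=u(\cdot+\tau,\cdot)$. Denote the chain recurrent set of $T\colon X\to X$ by $\cR$. It contains all limit sets, all non-wandering points and the supports of all invariant measures. A \emph{forward solution} is a solution on $(0,\infty)\times S^1$ with $|u|\le R$. Since the initial value problem is ill-posed, it need not extend to negative $s$.

\begin{theorem}\label{main}
There exist a bounded linear map $\ell\colon\cB\to\R^2$, maps $g\colon\T\times\R^2\to\R^2$ and $h\colon\T\times\R^2\to\cB$ of class $C^1$ with $\ell h(s,z)=z$, an open set $U\subset\T\times\R^2$ and a number $\lambda>0$ with the following properties. Call a solution of
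\begin{equation}\label{ODE}
\dot z=g(s,z)
\end{equation}
admissible if $(s,z(s))\in U$ on its interval of definition. Then,
\begin{enumerate}
\item[(i)] if $z$ is admissible, $h(s,z(s))$ solves Equation \eqref{CR};
\item[(ii)] if $x\in\cR$, then $z(s)=\ell x(s)$ is admissible and $x(s)=h(s,z(s))$ for all $s\in\R$;
\item[(iii)] for every forward solution $u$ there is an admissible $z$ on a half-line such that
\[
\|u(s)-h(s,z(s))\|=O(e^{-\lambda s})\quad\text{as } s\to\infty .
\]
\end{enumerate}
In the autonomous case $g$, $h$ and $U$ do not depend on $s$.
\end{theorem}

Every equation \eqref{ODE} occurs: take $F=Jg$ and consider solutions that do not depend on $t$. Hence neither the dimension two nor the regularity of $g$ can be improved. The first step towards Theorem \ref{main} extends the embedding theorem of \cite{BMV} from one limit set to all of $\cR$.

\begin{theorem}\label{embed}
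There is a constant $C$ such that
\[
\|x(s)-y(s)\|\le C\,|x(s,t)-y(s,t)|\quad\text{for all } x,y\in\cR,\ (s,t)\in\R\times S^1.
\]
In particular, each evaluation $x\mapsto x(0,t_0)$ embeds $\cR$ in the plane.
\end{theorem}

Example \ref{example} shows that this fails for periodic $F$ that are merely Lipschitz. In the autonomous case Theorem \ref{main} identifies the limit sets.

\begin{corollary}\label{cor}
Up to conjugacy, the $\omega$-limit sets of bounded solutions of autonomous $C^1$ equations \eqref{CR} are exactly the $\omega$-limit sets of bounded orbits of planar $C^1$ vector fields. The conjugacy is $x\mapsto\ell x(0)$.
\end{corollary}

The classical Poincar\'e-Bendixson Theorem now gives the dichotomy of \cite{BMV} for all forward solutions. The finer planar theory applies as well. For instance, $\omega(u)$ contains at most countably many non-stationary orbits \cite{Sol}, and its image under $\ell$ is the boundary of a simply connected domain in the sphere \cite{Vin}. The substitution $(s,t)\mapsto(-s,-t)$ gives the corresponding statements for $s\to-\infty$.

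Apart from \cite{BMV}, the closest results known to us concern semi-flows with nested invariant cones. This class contains scalar parabolic equations on the circle, but not \eqref{CR}. Tere\v s\v c\'ak \cite{Ter} embeds the limit set of a single orbit in the plane, also for time-periodic systems (we rely on the account in \cite{CZZ}). Cheng, Zhang and Zhou \cite{CZZ} embed each connected component of the Birkhoff center. Shen, Wang and Zhou \cite{SWZ} describe the non-wandering set of parabolic equations on the circle with translation symmetry. For a single cone of high rank, Feng \cite{Feng} proves under a focusing hypothesis that limit sets of pseudo-ordered orbits are ordered. The theorems above differ from these in three respects. They cover the entire chain recurrent set at once, they produce a vector field on the plane, and they describe the solutions and not only their limit sets. We do not treat parabolic equations here, nor non-periodic forcing.

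Several ideas are borrowed. The winding number is the Lyapunov function of \cite{GVVW,BMV}. Our linear theory combines the similarity principle \cite{Vek} with the idea of Floquet bundles \cite{CLM}. Comparing a solution with its own translates in order to control chain recurrence goes back to Chen and Pol\'a\v cik \cite{CP}. Finite dimensional reductions of elliptic equations on strips appear in \cite{Mie}, and Kukavica \cite{Kuk} uses nodal values to parametrize inertial manifolds of parabolic equations and to track solutions, much as in Proposition \ref{inertial}. Center manifolds of invariant sets are due to Chow, Liu and Yi \cite{CLY} and to Bonatti and Crovisier \cite{BC}; the use of Whitney's theorem is taken from \cite{BC}.

Section \ref{sec:CR} collects the properties of Equation \eqref{CR} that we need, with the longer proofs deferred to Section \ref{sec:proofs}. Section \ref{sec:abs} states the abstract theorem. Section \ref{sec:soft} proves it and derives Theorem \ref{embed}. Theorem \ref{main} is proved in Section \ref{sec:strong}.

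\section{The Cauchy-Riemann Equations}\label{sec:CR}
Identify $\R^2$ with $\C$ and $J$ with $i$, and put $\db=\partial_s-i\partial_t$ and $\zeta=e^{2\pi i(t+is)}$. The solutions of $\db u=0$ are the holomorphic functions of $\zeta$, and $s\to+\infty$ corresponds to $\zeta\to0$. With $f=-iF$, Equation \eqref{CR} reads
\begin{equation}\label{CRf}
\db u=f(s,t,u).
\end{equation}
Only values $|u|<R+1$ will matter. We therefore cut off $f$ outside this disc and assume that $|f|\le L$ and $\|D_uf\|\le L$ everywhere. Fix an integer $M>L/2\pi$ and put $d=2M+1$.

By the interior $L^p$ estimates for $\db$ \cite[Appendix B]{MS}, a family for which $u$ and $\db u$ are locally uniformly bounded is bounded in $W^{1,p}_{\loc}$ for all $p<\infty$, and so is precompact in $C^0_{\loc}$. For solutions of \eqref{CRf} one also gets bounds in $W^{2,p}_{\loc}$. Hence $C^0_{\loc}$-convergence of solutions implies $C^1_{\loc}$-convergence, and $X$ is compact.

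The kernel $\Gamma=(1-\zeta)^{-1}-\mathbf 1_{\{s>0\}}$ is integrable on $\R\times S^1$. Expansion in Fourier series in $t$ shows that
\[
\sG a(s,t)=\int_0^s\!\!\int_{S^1}a\,dt'\,ds'+(\Gamma*a)(s,t)
\]
is a right inverse of $\db$ on $L^\infty(\R\times S^1;\C)$. With $c_0=2\|\Gamma\|_{L^1}$ we have
\begin{equation}\label{G}
|\sG a(s,t)-\sG a(s',t')|\le\|a\|_\infty\,(c_0+|s-s'|).
\end{equation}
The operator $\sG$ maps bounded sets to precompact subsets of $C^0_{\loc}$, and turns bounded pointwise convergence into $C^0_{\loc}$-convergence.

Let $\cA$ be the set of measurable fields $A$ of real $2\times2$ matrices on $\R\times S^1$ with $\|A\|\le L$. It is compact and metrizable in the weak-$*$ topology, and $T$ acts on it by translation. We consider $W^{1,p}_{\loc}$ solutions, $p>2$, of
\begin{equation}\label{lin}
\db w=Aw,\qquad A\in\cA.
\end{equation}
If $A_n\to A$, then $C^0_{\loc}$-limits of solutions for $A_n$ are solutions for $A$. The difference of two solutions $x,y$ of \eqref{CRf} solves \eqref{lin} with
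\[
A_{x,y}=\int_0^1D_uf\bigl(s,t,y+\theta(x-y)\bigr)\,d\theta ,
\]
which depends continuously on $(x,y)$.

\begin{lemma}[Similarity principle]\label{sim}
A solution $w\not\equiv0$ of \eqref{lin} on $I\times S^1$, with $I$ an open interval, has the form $w=e^{\varphi}P(\zeta)$. Here $P$ is holomorphic and $\varphi=\sG a$ with $|a|\le L$.
\end{lemma}
\begin{proof}
Put $a=Aw/w$ where $w$ is defined and non-zero, and $a=0$ elsewhere. Then $\db(e^{-\sG a}w)=0$.
\end{proof}

If the loop $w(s)$ has no zero, let $W(w,s)$ be its winding number about the origin. It equals the winding number of $P$ on the circle $|\zeta|=e^{-2\pi s}$. Write $W(w,s\pm)$ for the one-sided limits, which exist for all $s$. \emph{From now on $j$ denotes an element of $\Z+\frac12$.} The argument principle gives the following.
\begin{enumerate}
\item[(W1)] $W(w,\cdot)$ is non-increasing, and $W(w,s-)-W(w,s+)$ is the number of zeros of $w(s)$, counted with positive multiplicities.
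\item[(W2)] The conditions $W(w,s+)>j$ and $W(w,s-)<j$ are open in $C^0_{\loc}$ among non-zero solutions.
\item[(W3)] If $w$ grows at most exponentially as $s\to+\infty$, then $P$ is meromorphic at $\zeta=0$, of order $W(w,+\infty)$. The analogous statement holds at $s=-\infty$.
\end{enumerate}

For integers $a\le b$ let $E^{a,b}(A)$ consist of $0$ and of the solutions of \eqref{lin} on $\R\times S^1$ that grow at most exponentially and satisfy $a\le W\le b$. For such solutions $P$ is a Laurent polynomial $\sum_{n=a}^bc_n\zeta^n$. Its maximum on a circle is comparable to $\max_n|c_n\zeta^n|$. By \eqref{G}, for each $m$ there is thus a constant $C_m$, independent of $A$, such that
\begin{equation}\label{tame}
\|w(s)\|\le C_me^{C_m|s-s'|}\|w(s')\|,\qquad w\in E^{-m,m}(A).
\end{equation}
Consequently
\begin{equation}\label{cpt}
\{(A,w): A\in\cA,\ w\in E^{a,b}(A),\ \|w(0)\|=1\}\quad\text{is compact.}
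\end{equation}
If $a=b$, then $P$ is a monomial, and \eqref{G} gives
\begin{equation}\label{harnack}
\|w(s)\|\le e^{Lc_0}|w(s,t)|,\qquad w\in E^{a,a}(A).
\end{equation}

\begin{proposition}\label{floquet}
\begin{enumerate}
\item[(a)] For all $m$ and $j$ there are $C,\gamma>0$ with the following property. If $w_1,w_2\in E^{-m,m}(A)\setminus\{0\}$, $s_0<s_1$ and $W(w_1,s_1-)>j>W(w_2,s_0+)$, then
\[
\frac{\|w_1(s_1)\|}{\|w_1(s_0)\|}\le Ce^{-\gamma(s_1-s_0)}\frac{\|w_2(s_1)\|}{\|w_2(s_0)\|}.
\]
\item[(b)] $E^{a,b}(A)$ is a real vector space of dimension $2(b-a+1)$.
\item[(c)] There are functionals $\ell_l(v)=\int_{S^1}\chi_lv\,dt$, $1\le l\le d$, with $\chi_l$ smooth, for which the following holds. Put $\Pi_n=(\ell_1,\dots,\ell_n)$. If $-M\le a\le b\le M$ and $n=b-a+1$, then $w\mapsto\Pi_nw(s)$ is an isomorphism $E^{a,b}(A)\to\C^n$, and $\|w(s)\|\le C|\Pi_nw(s)|$ uniformly. Its inverse $\Theta^{a,b}(s,A)\colon\C^n\to C^0_{\loc}$ is continuous in $(s,A)$.
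\end{enumerate}
\end{proposition}

We write $\ell=\ell_1$ and $\Pi=\Pi_d$. The next proposition places a continuous function between the two growth rates in (a). For a function $\rho$ we use the notation $\rho_n=\sum_{i=0}^{n-1}\rho\circ T^i$.

\begin{proposition}\label{rho}
For each $j$ there are a continuous function $\rho\colon\cA\to\R$ and $C,\gamma>0$ such that for all $w\in E^{-M,M}(A)\setminus\{0\}$ and $n\ge1$,
\begin{align*}
W(w,n\tau-)>j&\quad\Longrightarrow\quad\|w(n\tau)\|\le Ce^{\rho_n(A)-\gamma n}\|w(0)\|,\\
W(w,0+)<j&\quad\Longrightarrow\quad\|w(n\tau)\|\ge C^{-1}e^{\rho_n(A)+\gamma n}\|w(0)\|.
\end{align*}
One can take $\rho<0$ if $j>M$, and $\rho>0$ if $j<-M$.
\end{proposition}

Let $\cI$ be the set of solutions of \eqref{CRf} on $\R\times S^1$ of the form $Q(\zeta)+O(1+|s|)$, where $Q$ is a Laurent polynomial with powers in $[-M,M]$. This set is $T$-invariant and contains $X$.

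\begin{proposition}\label{inertial}
\begin{enumerate}
\item[(a)] If $x,y\in\cI$, then $x-y\in E^{-M,M}(A_{x,y})$.
\item[(b)] There are $C^1$ maps $H\colon\T\times\C^d\to\cB$ and $V\colon\T\times\C^d\to\C^d$, uniformly Lipschitz in the second variable, with $\Pi H(s,\xi)=\xi$, such that $\cI$ consists of the functions $H(s,\xi(s))$ with $\dot\xi=V(s,\xi)$. The solutions of the variational equation along $\Pi x(s)$ are the functions $\Pi w(s)$ with $w\in E^{-M,M}(A_{x,x})$. In the autonomous case $H$ and $V$ do not depend on $s$.
\item[(c)] For every forward solution $u$ there is an $x\in\cI$ with $\|u(s)-x(s)\|=O(e^{-2\pi s})$ as $s\to\infty$.
\end{enumerate}
\end{proposition}

These three propositions are proved in Section \ref{sec:proofs}. By (a) and \eqref{tame}, $r(x,y)=\|x(0)-y(0)\|$ is a metric that induces the topology of $X$.

\section{The abstract theorem}\label{sec:abs}
Let $T$ be a homeomorphism of a compact metric space $(X,r)$. An $\eps$-chain is a sequence $x_0,\dots,x_n$, $n\ge1$, with $r(Tx_i,x_{i+1})<\eps$. The set $\cR$ consists of the points that are joined to themselves by $\eps$-chains for every $\eps>0$. A compact invariant set is \emph{chain recurrent} if each of its points is joined to itself in this way by chains inside the set. It is \emph{chain transitive} if any two of its points are so joined.

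We use the following standard facts \cite{Con,Akin}. The set $\cR$ is chain recurrent. It is the disjoint union of the maximal chain transitive sets, called chain classes. Each class has arbitrarily small neighborhoods in $\cR$ that are invariant, open and closed. Limit sets of precompact orbits are chain transitive. Chain recurrence passes to powers and to products.

We also write $T$ for the product map on $X\times X$. Let $\Delta$ be the diagonal and $\Delta(D)=\{(x,x):x\in D\}$. We assume that a set $\cC\subset(X\times X)\setminus\Delta$, a continuous function $\rho\colon X\times X\to\R$ and constants $C,\gamma>0$ satisfy two axioms:
\begin{enumerate}
\item[(A1)] $\cC$ is closed in $(X\times X)\setminus\Delta$, and $T(\cC)\subset\interior\cC$;
\item[(A2)] for all $p\notin\Delta$ and $n\ge1$,
\begin{align*}
T^np\notin\interior\cC&\quad\Longrightarrow\quad r(T^np)\le Ce^{\rho_n(p)-\gamma n}\,r(p),\\
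p\in\cC&\quad\Longrightarrow\quad r(T^np)\ge C^{-1}e^{\rho_n(p)+\gamma n}\,r(p).
\end{align*}
\end{enumerate}
A compact invariant set $D\subset X$ is \emph{low} if $\int\rho(x,x)\,d\mu<\gamma$ for every invariant probability measure $\mu$ on $D$. It is \emph{high} if all these integrals exceed $-\gamma$. By the Krylov-Bogolyubov argument, $D$ is low if and only if for some $\eps>0$
\begin{equation}\label{low}
\rho_n(x,x)\le(\gamma-\eps)n\quad\text{for all } x\in D\text{ and all large } n,
\end{equation}
and similarly for high sets. Hence every compact invariant set in a sufficiently small neighborhood of a low (high) set is low (high).

\begin{theorem}\label{abstract}
Under Axioms (A1) and (A2) the following holds.
\begin{enumerate}
\item[(i)] The orbit of a pair of distinct points of $\cR$ either lies in $\cC$ or is disjoint from $\cC$.
\item[(ii)] If $D$ is chain recurrent and low, all pairs of distinct, sufficiently close points of $D$ lie in $\cC$. If $D$ is chain recurrent and high, they lie outside $\cC$.
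\end{enumerate}
\end{theorem}

The difficulty is that a chain of pairs can leave $\cC$ by passing through the diagonal. The proof is divided into two propositions.

\begin{proposition}\label{split}
Let $Z\subset X\times X$ be chain recurrent. Suppose that $Z\cap\Delta=\Delta(D^-)\cup\Delta(D^+)$, where $D^-$ is low, $D^+$ is high and $D^-\cap D^+=\varnothing$. Then
\[
Z^-=\Delta(D^-)\cup(Z\cap\cC)\qquad\text{and}\qquad Z^+=Z\setminus Z^-
\]
are compact and invariant.
\end{proposition}

\begin{proposition}\label{lowhigh}
Every chain transitive subset of $X$ is low or high.
\end{proposition}

\section{The soft version}\label{sec:soft}

\begin{proof}[Proof of Proposition \ref{split}]
By \eqref{low} we can choose $N$ such that $Ce^{\rho_N-\gamma N}<\frac12$ on $\Delta(D^-)$ and $C^{-1}e^{\rho_N+\gamma N}>2$ on $\Delta(D^+)$. Put $S=T^N$. Choose disjoint open neighborhoods $O^\pm$ of $\Delta(D^\pm)$ in $Z$ such that the first inequality holds on $O^-$ and the second on $S^{-1}(O^+)$.

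For small $\delta>0$ the set $\{p\in Z:r(p)\le\delta\}$ is the union of two compact sets $B^\pm\subset O^\pm$ with $S(B^-)\subset O^-$ and $S^{-1}(B^+)\subset O^+$. Let $B^\pm_\circ=B^\pm\cap\{r<\delta\}$; these sets are open in $Z$. Axiom (A2) gives
\begin{align}
p\in B^-\setminus\Delta,\ \ Sp\notin\interior\cC&\quad\Longrightarrow\quad r(Sp)\le\tfrac12r(p),\ \ Sp\in B^-_\circ,\label{i}\\
p\in\cC,\ \ Sp\in B^+&\quad\Longrightarrow\quad r(p)\le\tfrac12r(Sp),\ \ p\in B^+_\circ.\label{ii}
\end{align}
Define
\[
Q=B^-\cup\bigl((Z\cap\cC)\setminus B^+_\circ\bigr),\qquad Q_\circ=B^-_\circ\cup\bigl((Z\cap\interior\cC)\setminus B^+\bigr).
\]
The set $Q_\circ\subset Q$ is open in $Z$. The set $Q$ is compact, because its limit points on $\Delta$ lie in $\Delta(D^-)$.

We claim that $S(Q)\subset Q_\circ$. If $p\in B^-$, then $Sp\notin B^+$. So either $Sp\in(Z\cap\interior\cC)\setminus B^+$, or $Sp\in B^-_\circ$ by \eqref{i} and the invariance of $D^-$. If $p\in(Z\cap\cC)\setminus B^+_\circ$, then $Sp\in\interior\cC$ by (A1), and $Sp\notin B^+$ by \eqref{ii}. This proves the claim.

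For small $\eps$, an $\eps$-chain for $S$ in $Z$ that starts in $Q$ therefore stays in $Q$ and ends within $\eps$ of $S(Q)$. Since $Z$ is chain recurrent for $S$, we get $Q\subset S(Q)$. Thus $Q=S(Q)=Q_\circ$ is $S$-invariant, open and closed in $Z$.

Let $p\in Q\setminus\Delta$. If some $T$-iterate of $p$ were outside $\cC$, then $S^{-n}p\in Q\setminus\cC\subset B^-$ for all large $n$. By \eqref{i}, $r(S^{-n}p)$ would be unbounded, which is absurd. So the orbit of $p$ lies in $\cC$. Now let $p\in Z\setminus(Q\cup\Delta)$. If some $T$-iterate of $p$ were in $\cC$, then $S^np\in(Z\cap\cC)\setminus Q\subset B^+$ for all large $n$. By \eqref{ii}, $r(S^np)$ would be unbounded. So the orbit of $p$ avoids $\cC$. Since $Q\cap\Delta=\Delta(D^-)$, we conclude that $Q=Z^-$ and that this set is $T$-invariant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lowhigh}]
Suppose that the chain transitive set $K$ is neither low nor high. Then it carries ergodic measures $\mu$ and $\nu$ with
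\[
\int\rho(x,x)\,d\mu\ge\gamma,\qquad\int\rho(y,y)\,d\nu\le-\gamma .
\]
Choose $(x,y)$ typical for $\mu\times\nu$. Then $(x,y)$ is recurrent in both time directions, and the forward and backward Birkhoff averages at $x$ and $y$ converge to these integrals. In particular, there is a $C'$ with $\rho_n(y,y)\le C'$ and $\rho_n(T^{-n}x,T^{-n}x)\ge-C'$ for all $n\ge1$.

\emph{Step 1.} There is a $\delta>0$ such that:
\begin{enumerate}
\item[(a)] if $0<r(y,y')<\delta$ and the orbit of $(y,y')$ avoids $\cC$, then $r(T^n(y,y'))\to0$ as $n\to\infty$;
\item[(b)] if $0<r(x,x')<\delta$ and the orbit of $(x,x')$ lies in $\cC$, then $r(T^{-n}(x,x'))\to0$ as $n\to\infty$.
\end{enumerate}
Indeed, choose $\delta_1$ such that $|\rho(v,v')-\rho(v,v)|\le\gamma/2$ whenever $r(v,v')\le\delta_1$. In case (a), if $r(T^i(y,y'))\le\delta_1$ for $0\le i<n$, then (A2) gives
\[
r(T^n(y,y'))\le Ce^{C'-\gamma n/2}\,r(y,y').
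\]
For small $\delta$ this holds for all $n$, by induction. Case (b) is the same in backward time, with $C'$ replaced by $C'+2\max|\rho|$.

By recurrence we can fix $q\ge1$ with $r(x,T^qx)<\delta$ and $r(y,T^qy)<\delta$.

\emph{Step 2.} Let $P=\{v\in K:T^qv=v\}$. The function $\bar\rho(v)=\rho_q(v,v)/q$ is continuous and invariant on $P$. We claim that a point $v\in P$ with $|\bar\rho(v)|<\gamma$ is isolated in $P$. For a nearby $v'\in P\setminus\{v\}$, the pair $p=(v,v')$ is $q$-periodic and $|\rho_q(p)|<\gamma q$. By (A2), $r(T^{nq}p)$ tends to $\infty$ if $p\in\cC$, and to $0$ otherwise. Both are impossible, which proves the claim.

Hence $\bar\rho(P)\cap(-\gamma,\gamma)$ is countable, and we can pick $\beta\in(-\gamma,\gamma)\setminus\bar\rho(P)$. Then $P$ is the disjoint union of the low set $D^-=\{\bar\rho<\beta\}$ and the high set $D^+=\{\bar\rho>\beta\}$.

\emph{Step 3.} The set $Z=\{(v,T^qv):v\in K\}$ is conjugate to $K$, hence chain transitive, and $Z\cap\Delta=\Delta(P)$. By Proposition \ref{split} and chain transitivity, $Z=Z^+$ or $Z=Z^-$.

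Suppose that $Z=Z^+$. If $T^qy=y$, then $y\in D^+$, which contradicts $\bar\rho(y)\le-\gamma$. If $T^qy\ne y$, the orbit of $(y,T^qy)$ avoids $\cC$, so $r(T^ny,T^{n+q}y)\to0$ by (a). Along a sequence with $T^ny\to y$ this gives $T^qy=y$, again a contradiction. If $Z=Z^-$, the same argument applies to $x$, using (b) and backward recurrence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
By Proposition \ref{lowhigh}, each chain class has an invariant, open and closed neighborhood in $\cR$ that is low or high. Take a finite subcover and make it disjoint. This gives $\cR=D^-\cup D^+$ with $D^-$ low, $D^+$ high and $D^-\cap D^+=\varnothing$. Proposition \ref{split} with $Z=\cR\times\cR$ proves (i). For (ii) apply it to $Z=D\times D$, with $D^+=\varnothing$ or $D^-=\varnothing$. Then $Z^-$, respectively $Z^+$, is a neighborhood of $\Delta(D)$ in $Z$.
\end{proof}

We now return to the Cauchy-Riemann equations.

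\begin{proposition}\label{structure}
The set $\cR$ is a disjoint union of compact invariant sets $\cR_k$, $|k|\le M$, and there are $C,\lambda,\delta>0$ such that:
\begin{enumerate}
\item[(a)] for $x,y\in\cR$ there is an $m\in[-M,M]$ with $x-y\in E^{m,m}(A_{x,y})$, and one can take $m=k$ if $x,y\in\cR_k$ and $r(x,y)<\delta$;
\item[(b)] for $x\in\cR_k$, $s\in\R$ and $\sigma\ge0$,
\begin{align*}
\|w(s+\sigma)\|&\le Ce^{-\lambda\sigma}\|w(s)\|\quad\text{if } w\in E^{k+1,M}(A_{x,x}),\\
\|w(s-\sigma)\|&\le Ce^{-\lambda\sigma}\|w(s)\|\quad\text{if } w\in E^{-M,k-1}(A_{x,x}).
\end{align*}
\end{enumerate}
In the autonomous case each $\cR_k$ is invariant under all translations in $s$.
\end{proposition}
\begin{proof}
For each $j$ put $\cC=\{(x,y):x\neq y,\ W(x-y,0+)<j\}$ and $\rho(x,y)=\rho(A_{x,y})$, with $\rho$ from Proposition \ref{rho}. By (W1) and (W2), $\cC$ is closed off the diagonal and
\[
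T(\cC)\subset\{W(x-y,0-)<j\}\subset\interior\cC .
\]
This is (A1). Axiom (A2) then follows from Propositions \ref{rho} and \ref{inertial}(a). We speak of $j$-low and $j$-high sets.

Theorem \ref{abstract}(i), applied for all $j$, shows that $W(x-y,\cdot)$ is constant for distinct $x,y\in\cR$. This is the first part of (a).

Every chain class is $(M+\frac12)$-low and $(-M-\frac12)$-high. Let $k\ge-M$ be the least integer for which it is $(k+\frac12)$-low. By Proposition \ref{lowhigh} it is also $(k-\frac12)$-high. Both properties extend to an invariant, open and closed neighborhood in $\cR$. A finite disjoint cover by such sets yields chain recurrent sets $\cR_k$ that are $(k+\frac12)$-low and $(k-\frac12)$-high. The second part of (a) follows from Theorem \ref{abstract}(ii). Part (b) follows from Proposition \ref{rho}, \eqref{low} and \eqref{tame}.

In the autonomous case all translations commute with $T$ and hence preserve $\cR$. Their orbits are connected, so they preserve each $\cR_k$.
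\end{proof}

Theorem \ref{embed} follows from Proposition \ref{structure}(a) and \eqref{harnack}.

\begin{example}\label{example}
Theorem \ref{embed} fails for Lipschitz $F$. Let $\tau=R=1$ and, for small $\eps>0$, put
\[
x=\frac1{e^s+ie^{-s}},\qquad w=\eps\,\frac{1-\zeta}{\cosh 8s},\qquad y=x+w .
\]
Then $|\db x|=|x|$, $|\db w|\le8|w|$, and $|w|\le C\eps|x|$ because $8>2\pi+1$. The values of $1/x$ lie in the first quadrant, and their real and imaginary parts change by a factor of at least $e$ when $s$ changes by at least $1$. Hence there is a $c>0$ with $|T^nx-T^mx|\ge c(|T^nx|+|T^mx|)$ pointwise for $n\ne m$. It follows that any two members $v,v'$ of
\[
K=\{0\}\cup\{T^nx,T^ny:n\in\Z\}
\]
satisfy $|\db(v-v')|\le C|v-v'|$ pointwise. The functions $v$ and $\db v$ are uniformly Lipschitz. So $f(s,t,v(s,t))=\db v(s,t)$ defines a Lipschitz function on the union of the graphs in $\T\times S^1\times\C$. Extend it to a Lipschitz function on the whole space. Then $K$ consists of solutions of \eqref{CRf}. It is chain recurrent, since $x$ and $y$ are homoclinic to $0$. But $x\ne y$ and $x(0,0)=y(0,0)$.
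\end{example}

\section{The strong version}\label{sec:strong}
We now construct a locally invariant surface through $\cR$ for the equation $\dot\xi=V(s,\xi)$ of Proposition \ref{inertial}. Put $B_n=\C^n$ in the autonomous case and $B_n=\T\times\C^n$ otherwise. In the first case the coordinate $s$ is to be omitted below. In the second case we add the equation $\dot s=1$. Either way $V$ becomes an autonomous $C^1$ vector field on $B_d$, with compact invariant sets
\[
\Omega_k=\{(s,\Pi x(s)):x\in\cR_k,\ s\in\R\}.
\]

\subsection{Technical lemmas}

\begin{lemma}\label{whitney}
Let $-M\le a\le k\le b\le M$ and $n=b-a+1$. There is a $C^1$ map $\eta\colon B_n\to\C^d$ such that for all $x\in\cR_k$, $s\in\R$ and $w\in E^{a,b}(A_{x,x})$,
\[
\eta(s,\Pi_nx(s))=\Pi x(s),\qquad D_\xi\eta(s,\Pi_nx(s))\,\Pi_nw(s)=\Pi w(s).
\]
\end{lemma}
\begin{proof}
By Propositions \ref{structure}(a) and \ref{floquet}(c), the projection of $\Omega_k$ to $B_n$ is injective, and so it is a homeomorphism onto its image. On this image the two formulas define $\eta$ and $D_\xi\eta$ continuously. In the periodic case we complete the $1$-jet by requiring that the derivative in the direction $(1,\Pi_nx_s(s))$ be $\Pi x_s(s)$.

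By Whitney's extension theorem \cite{Whi}, it suffices to show that the first order Taylor remainder between points $p,p'$ of the image is uniformly $o(|p-p'|)$. Let $p=(s,\Pi_nx(s))$ and $p'=(s,\Pi_ny(s))$ be close, with $0\le s\le\tau$. Then $x$ and $y$ are close, so $x-y\in E^{k,k}(A_{x,y})\subset E^{a,b}(A_{x,y})$. Therefore
\[
x-y=\Theta^{a,b}(s,A_{x,y})\,\Pi_n(x-y)(s),
\]
and the estimate follows from the continuity of $\Theta^{a,b}(s,A_{x,y})$ in $(s,x,y)$. This settles the autonomous case.

In the periodic case let $p'=(s',\Pi_ny(s'))$ and insert $p''=(s,\Pi_ny(s))$. The remainder between $p'$ and $p''$ is $o(|s-s'|)$, since $y_s$ is uniformly continuous, uniformly in $y\in X$. Both $|s-s'|$ and $|p-p''|$ are $O(|p-p'|)$, and the estimate follows.
\end{proof}

Let $m(\cdot)$ denote the minimum of a linear map on the unit sphere. We use the persistence theorem for normally attracting manifolds \cite{Fen}, \cite[Theorem 4.1]{HPS}, in the following form.

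\medskip\noindent\emph{Let $\Sigma$ be a compact $C^1$ submanifold without boundary, invariant under the flow $\Phi^\sigma$ of a $C^1$ vector field. Let $N^\sigma$ be the linear flow induced on the quotient normal bundle. Suppose that for some $\sigma_0>0$, at every point of $\Sigma$,}
\begin{equation}\label{NH}
\|N^{\sigma_0}\|<\min\{1,m(D\Phi^{\sigma_0}|_{T\Sigma})\}.
\end{equation}
\emph{Then there are a neighborhood $O$ of $\Sigma$ and $\lambda>0$ such that every sufficiently $C^1$-close vector field has a compact invariant $C^1$ manifold $\Sigma'$ that is $C^1$-close to $\Sigma$. Every backward orbit that stays in $O$ lies in $\Sigma'$. Every forward orbit that stays in $O$ differs by $O(e^{-\lambda\sigma})$ from an orbit in $\Sigma'$.}
\medskip

The next lemma is a version for $C^1$ flows of the center manifold theorem of \cite{BC}.

\begin{lemma}\label{center}
Let $Y=(Y^1,Y^2)$ be a $C^1$ vector field on an open subset of $B_n\times\R^b$, with flow $\Phi^\sigma$. Let $\Omega$ be a compact invariant set and $\Omega'$ its projection to $B_n$. Suppose that $\Omega$ lies in the graph of a $C^1$ map $\eta_0\colon B_n\to\R^b$. Suppose also that the tangent bundle $E$ of this graph along $\Omega$ is invariant and has a continuous invariant complement $E'$ with
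\begin{equation}\label{dom}
\|D\Phi^\sigma|_{E'}\|\le Ce^{-\lambda\sigma}\min\{1,m(D\Phi^\sigma|_E)\},\qquad\sigma\ge0,
\end{equation}
for some $C,\lambda>0$. Then there are a $C^1$ map $\eta$ on a neighborhood of $\Omega'$ and $\lambda'>0$ such that:
\begin{enumerate}
\item[(i)] $Y$ is tangent to the graph of $\eta$, and $\eta=\eta_0$, $D\eta=D\eta_0$ on $\Omega'$;
\item[(ii)] every orbit that tends to $\Omega$ as $\sigma\to+\infty$ differs by $O(e^{-\lambda'\sigma})$ from a forward orbit in the graph;
\item[(iii)] every orbit that tends to $\Omega$ as $\sigma\to-\infty$ lies in the graph for all sufficiently negative $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
After cutting off $Y$ away from $\Omega$ and $\eta_0$ away from $\Omega'$, we may replace $B_n$ by a large flat torus $B$. Write points as $(\xi,v)\in B\times\R^b$. We will modify $Y$ so that it has a normally attracting invariant graph, and then undo the modification near $\Omega$ by a $C^1$-small perturbation.

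\emph{Step 1: an approximately invariant graph.} Let $g_0(\xi)=Y^1(\xi,\eta_0(\xi))$, with flow $\psi^\sigma$. Fix $\Lambda>\max\|Dg_0\|$ and put
\[
q(\xi)=Y^2(\xi,\eta_0(\xi))+\Lambda\eta_0(\xi),\qquad \eta_1(\xi)=\int_0^\infty e^{-\Lambda\sigma}q(\psi^{-\sigma}\xi)\,d\sigma .
\]
By the choice of $\Lambda$ the map $\eta_1$ is $C^1$. Moreover $D\eta_1\,g_0=q-\Lambda\eta_1$, so this function is $C^1$ as well.

An orbit $(\xi,v)$ in $\Omega$ is a bounded solution of $\dot\xi=g_0(\xi)$, $\dot v+\Lambda v=q(\xi)$. Hence $v=\eta_1(\xi)$. A solution $(\xi',v')$ of the variational equation that lies in $E$ satisfies $v'=D\eta_0\,\xi'$, and therefore
\[
\dot\xi'=Dg_0\,\xi',\qquad\dot v'+\Lambda v'=Dq\,\xi'.
\]
It grows at a rate less than $\Lambda$ in backward time, so $v'=D\eta_1\,\xi'$. Thus $\eta_1$ and $\eta_0$ have the same $1$-jet on $\Omega'$. Consequently the $C^1$ function
\[
e(\xi)=Y(\xi,\eta_1)-(g_0,D\eta_1\,g_0)=Y(\xi,\eta_1)-Y(\xi,\eta_0)+\bigl(0,\Lambda(\eta_1-\eta_0)\bigr)
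\]
vanishes on $\Omega'$ together with its derivative.

\emph{Step 2: damping.} For a smooth function $\kappa\ge0$ on $B$ put
\[
Y_0(\xi,v)=Y(\xi,v)-e(\xi)-\bigl(0,\kappa(\xi)(v-\eta_1(\xi))\bigr).
\]
The graph $\Sigma$ of $\eta_1$ is invariant for $Y_0$, and the flow on it is $\psi^\sigma$. Identify the quotient normal bundle with $\R^b$ by $(\xi',v')\mapsto v'-D\eta_1\,\xi'$, and give $\Sigma$ the metric of $B$. The normal flow is generated by $D_vY^2-D\eta_1D_vY^1-\kappa$. Hence
\[
N^\sigma(\xi)=\exp\Bigl(-\int_0^\sigma\kappa(\psi^{\theta}\xi)\,d\theta\Bigr)N^\sigma_0(\xi),
\]
where $N_0^\sigma$ is the normal flow for $\kappa=0$.

For $\kappa=0$ the fields $Y_0$ and $Y$ have the same $1$-jet on $\Omega$. By \eqref{dom} there is thus a $\sigma_0$ such that $N_0^{\sigma_0}$ satisfies \eqref{NH} on $\Omega'$, and hence on an open neighborhood $O'$ of $\Omega'$. Since $\Omega'$ is invariant, it is disjoint from the compact set $\bigcup_{0\le\sigma\le\sigma_0}\psi^\sigma(B\setminus O')$. Choose $\kappa$ equal to zero near $\Omega'$ and sufficiently large on this compact set. Then \eqref{NH} holds on all of $\Sigma$.

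\emph{Step 3: perturbation.} Let $\chi_\eps$ be a smooth function equal to $1$ within distance $\eps$ of $\Omega'$ and to $0$ beyond distance $3\eps$, with $|D\chi_\eps|=O(1/\eps)$. By Step 1, $\chi_\eps e\to0$ in $C^1$ as $\eps\to0$. For small $\eps$ the persistence theorem gives an invariant manifold $\Sigma'$ of $Y_0+\chi_\eps e$, which is the graph of a $C^1$ map $\eta$. Over a neighborhood of $\Omega'$ this vector field equals $Y$. So $\Omega$ is an invariant subset of $O$ and lies in $\Sigma'$. Along $\Omega$ the bundle $T\Sigma'$ is invariant and transverse to $E'$, and hence equals $E$ by \eqref{dom}. This proves (i). Parts (ii) and (iii) follow from the last two assertions of the persistence theorem, since the orbits concerned eventually lie where the two vector fields agree.
\end{proof}

\subsection{Proof of the strong version}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $k$ and put $n=M+k+1$. By Propositions \ref{inertial}(b) and \ref{floquet}, the linearized flow along $\Omega_k$ has continuous invariant subbundles given by the spaces $E^{a,b}(A_{x,x})$, and $|\Pi w(s)|$ is comparable to $\|w(s)\|$. In the periodic case there is in addition the invariant direction of the vector field, whose growth is bounded in both time directions. We include this direction in the bundles $E$ below.

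First apply Lemma \ref{center} to $V$ on $B_d=B_n\times\C^{d-n}$, with $E$ given by $E^{-M,k}$ and $E'$ by $E^{k+1,M}$. The map $\eta_0$ comes from Lemma \ref{whitney} with $[a,b]=[-M,k]$. Inequality \eqref{dom} follows from Propositions \ref{floquet}(a) and \ref{structure}(b). We obtain a locally invariant graph over a neighborhood of the projection $\Omega_k'$ of $\Omega_k$ in $B_n$. The flow on this graph projects to the flow of a $C^1$ vector field $\widetilde V$, namely the $B_n$-component of $V$ evaluated on the graph. The graph is tangent to $E$ along $\Omega_k$, so the linearized flow of $\widetilde V$ along $\Omega'_k$ is the projection of that on $E$.

Next apply Lemma \ref{center} to $-\widetilde V$ on $B_n=B_1\times\C^{n-1}$, with $E$ given by $E^{k,k}$ and $E'$ by $E^{-M,k-1}$. Its hypotheses follow from Lemma \ref{whitney} with $a=b=k$ and from the same two propositions. If $k=M$ the first application is not needed, and if $k=-M$ the second is not needed.

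Composing the two graphs gives a $C^1$ map $\xi_k(s,z)\in\C^d$ with first component $z$, defined near
\[
\Omega_k''=\{(s,\ell x(s)):x\in\cR_k,\ s\in\R\}\subset B_1 .
\]
Its graph contains $\Omega_k$, and $V$ is tangent to it. The compact sets $\Omega''_k$ are pairwise disjoint by Propositions \ref{structure}(a) and \ref{floquet}(c). Using cut-off functions we find a $C^1$ map $\xi\colon B_1\to\C^d$, with first component $z$, that agrees with $\xi_k$ on a neighborhood $U_k$ of $\Omega_k''$ for each $k$. Define
\[
h(s,z)=H(s,\xi(s,z)),\qquad g(s,z)=V_1(s,\xi(s,z)),\qquad U=\bigcup_kU_k ,
\]
where $V_1$ is the first $\C$-component of $V$. Shrink $U$ so that $\|h\|<R+1$ on it, where $f$ has not been modified. Then (i) and (ii) follow from Proposition \ref{inertial}(b). In the autonomous case nothing depends on $s$.

To prove (iii), let $u$ be a forward solution and take $x\in\cI$ from Proposition \ref{inertial}(c). Its forward $T$-orbit is precompact in $\cI\cong\C^d$. Its limit set is a chain transitive subset of $X$, and so lies in a single $\cR_k$. Therefore $(s,\Pi x(s))$ tends to $\Omega_k$. By Lemma \ref{center}(ii) this orbit is exponentially asymptotic to an orbit in the first graph. In the periodic case the two orbits have the same $s$-coordinate, since $\dot s=1$ on both. The projection of the latter orbit to $B_n$ tends to $\Omega'_k$. By Lemma \ref{center}(iii), applied to $-\widetilde V$, it eventually lies in the second graph. Hence
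\[
|\Pi x(s)-\xi(s,z(s))|=O(e^{-\lambda' s})
\]
for an admissible $z$. Since $H$ is Lipschitz and there are finitely many $k$, (iii) follows with a uniform $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The set $\omega(u)$ lies in $\cR$. By Theorem \ref{main}(ii), the map $x\mapsto\ell x(0)$ conjugates the translation flow on $\cR$ to the flow of $g$ on its image. By (iii) we have $\ell u(s)-z(s)\to0$, so the image of $\omega(u)$ is $\omega(z)$. For the converse take $F=Jg$ and $u(s,t)=z(s)$.
\end{proof}

\section{Proofs of Propositions \ref{floquet}, \ref{rho} and \ref{inertial}}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{floquet}]
(a) Consider the triples $(A,w_1,w_2)$ with $w_i\in E^{-m,m}(A)$, $\|w_i(0)\|=1$ and
\[
W(w_1,2-)>j>W(w_2,(-1)+).
\]
They form a compact set by \eqref{cpt} and (W2). The solutions $w_1$ and $w_2$ are linearly independent, and we define
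\[
\theta(s)=\inf\{c>0:W(w_2+cw_1,s+)>j\}.
\]
Fix a triple. Since $W(w_2,0-)<j<W(w_1,0+)$, (W2) shows that $\theta(0)$ is bounded away from $0$ and $\infty$ near this triple. It also shows that $\theta(0)$ is upper semicontinuous.

For $0\le c\le\theta(0)$ we have $W(w_2+cw_1,0+)<j$, because the opposite inequality is an open condition. Hence $W(w_2+cw_1,1-)<j$. This condition is open, so it persists for all nearby triples and all $c$ in a fixed, slightly longer interval. Thus $\theta(1)/\theta(0)$ is bounded below by a constant greater than $1$ near the given triple. By compactness there are $C,\gamma>0$ such that, for all triples,
\[
C^{-1}\le\theta(0)\le C,\qquad\theta(1)\ge e^\gamma\theta(0).
\]

Now let $w_1,w_2$ be as in the statement and define $\theta(s)$ by the same formula. After translation and normalization we find, for $s_0+1\le s\le s_1-2$,
\[
C^{-1}\le\theta(s)\frac{\|w_1(s)\|}{\|w_2(s)\|}\le C,\qquad\theta(s+1)\ge e^\gamma\theta(s).
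\]
Iterating, and using \eqref{tame} near the endpoints, we obtain (a).

(b) Let $w',w''\in E^{a,b}(A)$ and $w=w'+w''\neq0$. By (W3), $w\in E^{-m,m}(A)$ for some $m$. If $W(w,s_0+)<a$ for some $s_0$, then (a) with $j=a-\frac12$ gives $\|w'(s)\|+\|w''(s)\|=o(\|w(s)\|)$ as $s\to+\infty$, which is absurd. The same argument for $s\to-\infty$ gives $W(w,\cdot)\le b$. So $E^{a,b}(A)$ is a vector space. A non-zero element has at most $b-a$ zeros, by (W1). Hence evaluation at $b-a+1$ points is injective, and the dimension is at most $2(b-a+1)$.

Since $E^{a,m-1}(A)\cap E^{m,m}(A)=\{0\}$, it remains to show that $\dim E^{m,m}(A)\ge2$. For $\varphi_0\in\C$ consider the map
\[
\varphi\mapsto\varphi_0+\sG a_\varphi-\sG a_\varphi(0,0),\qquad a_\varphi=\frac{A(\zeta^me^\varphi)}{\zeta^me^\varphi}.
\]
It is continuous on $C^0_{\loc}$, and its image is precompact because $|a_\varphi|\le L$. By the Schauder-Tychonoff theorem it has a fixed point $\varphi$. Then $w=\zeta^me^\varphi$ lies in $E^{m,m}(A)$, and $w(0,0)=e^{\varphi_0}$ is an arbitrary non-zero number.

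(c) Fix distinct points $t_1,\dots,t_d\in S^1$. By the count of zeros and \eqref{cpt}, there is a $c>0$ with $\max_{l\le n}|w(0,t_l)|\ge c$ for all normalized $w\in E^{a,b}(A)$. These loops $w(0)$ are equicontinuous. So the bound persists, with $c/2$, when the evaluations are replaced by averages against smooth probability densities $\chi_l$ concentrated near $t_l$. By translation it holds at every $s$, and (b) gives the isomorphism.

If $(s_i,A_i)\to(s,A)$, the solutions $\Theta^{a,b}(s_i,A_i)\xi$ are locally uniformly bounded by \eqref{tame}. Each of their limit points is an element $w\in E^{a,b}(A)$ with $\Pi_nw(s)=\xi$. There is only one such element, which proves continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rho}]
If $|j|>M$, one of the implications is vacuous. By \eqref{tame} the other holds with a constant $\rho$ of the stated sign.

Let $|j|<M$ and $N\ge1$. Consider $\log\|w(N\tau)\|$ for $w\in E^{-M,M}(A)$ with $\|w(0)\|=1$. Let $\beta_1(A)$ be its maximum subject to $W(w,N\tau-)>j$, and $\beta_2(A)$ its minimum subject to $W(w,0+)<j$. Both constraints are closed, and both can be met by Proposition \ref{floquet}(b). By \eqref{cpt}, $\beta_1$ is upper and $\beta_2$ is lower semicontinuous. By Proposition \ref{floquet}(a) we can fix $N$ such that $\beta_1+3\le\beta_2$. A partition of unity then gives a continuous $\beta$ on $\cA$ with $\beta_1+1<\beta<\beta_2-1$.

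If $W(w,n\tau-)>j$, then
\[
\log\|w((i+N)\tau)\|-\log\|w(i\tau)\|\le\beta(T^iA)-1,\qquad0\le i\le n-N.
\]
Sum over $i$. By \eqref{tame} the left side becomes $N\log(\|w(n\tau)\|/\|w(0)\|)+O(1)$, uniformly in $n$, $A$ and $w$. This proves the first implication, with $\rho=\beta/N$ and $\gamma=1/N$. The second is proved in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inertial}]
(a) Let $w\ne0$ solve \eqref{lin} for large $s$, and let $w=Q(\zeta)+O(s)$ as $s\to+\infty$, where $Q$ has powers in $[-M,M]$. We claim that
\begin{equation}\label{lower}
W(w,+\infty)\ge-M .
\end{equation}
If $Q$ contains a negative power, then its lowest power dominates $w$ and equals $W(w,+\infty)$. Otherwise $w=O(s)$, and the function $P$ of Lemma \ref{sim} is $O(se^{Ls})$ by \eqref{G}. Its order at $\zeta=0$ is then at least $-L/2\pi>-M$, and (W3) applies. The same argument gives $W(w,-\infty)\le M$ for differences of elements of $\cI$. This proves (a).

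(b) Let $\Lambda u$ denote either $\Pi u(s_0)$ or $(u(s_0,t_l))_{l=1}^d$. Both maps are bijections from the space $E^{-M,M}(0)$ of Laurent polynomials onto $\C^d$. Given $\xi\in\C^d$, consider
\[
u\mapsto\sG f(\cdot,\cdot,u)+Q_u,
\]
where $Q_u\in E^{-M,M}(0)$ is chosen so that $\Lambda$ takes the value $\xi$ on the right side. This map is continuous on $C^0_{\loc}$ and has precompact image, since $f$ is bounded. A fixed point is an element $x\in\cI$ with $\Lambda x=\xi$.

In particular, for each $(s,\xi)$ there is an $x\in\cI$ with $\Pi x(s)=\xi$. By (a) and Proposition \ref{floquet}(c), any $x,y\in\cI$ satisfy
\begin{equation}\label{secant}
x-y=\Theta^{-M,M}(s,A_{x,y})\bigl(\Pi x(s)-\Pi y(s)\bigr).
\end{equation}
So $x$ is unique. By \eqref{tame} it depends continuously on $(s,\xi)$ in $C^0_{\loc}$, and hence in $C^1_{\loc}$. Put $H(s,\xi)=x(s)$. By \eqref{secant}, $H$ is uniformly Lipschitz in $\xi$, and $x$ has the continuous derivative $\Theta^{-M,M}(s,A_{x,x})$ with respect to $\xi$. The identity $H(s,\Pi x(s))=x(s)$ then shows that $\partial_sH$ exists and equals $x_s-D_\xi H\,\Pi x_s$, which is continuous. So $H$ is $C^1$.

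Integrating \eqref{CRf} against $\chi_l$ shows that $\xi(s)=\Pi x(s)$ solves $\dot\xi=V(s,\xi)$, where
\[
V_l(s,\xi)=\int_{S^1}\bigl(-i\chi_l'\,H(s,\xi)+\chi_l\,f(s,t,H(s,\xi))\bigr)\,dt .
\]
This field is $C^1$ and uniformly Lipschitz in $\xi$. By uniqueness, all its solutions arise from elements of $\cI$. The description of the variational equation follows from the derivative of $x$ computed above. The invariance of $\cI$ under translations gives the periodicity in $s$, and the independence of $s$ in the autonomous case.

(c) By the proof of (b) there are $x_n\in\cI$ with $x_n(n,t_l)=u(n,t_l)$ for $1\le l\le d$. We may assume that $w_n=x_n-u\not\equiv0$. By \eqref{lower} and (W1),
\begin{equation}\label{high}
W(w_n,s)\ge-M+d=M+1\quad\text{for } 0<s<n .
\end{equation}
Suppose that $r_n=\|x_n(1)-x_1(1)\|\to\infty$ along a subsequence. By (a) and \eqref{cpt}, a further subsequence of $(x_n-x_1)/r_n$ converges to a non-zero element of some $E^{-M,M}(A)$. For $s>0$ the functions $w_n/r_n$ have the same limit, which contradicts \eqref{high}.

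So $\Pi x_n(1)$ is bounded, and a subsequence of $x_n$ converges to some $x\in\cI$. The difference $w=x-u$ either vanishes identically or satisfies $W(w,s)\ge M+1$ for all $s>0$. In the second case (W3) and \eqref{G} give
\[
\|w(s)\|=O\bigl(e^{(L-2\pi(M+1))s}\bigr)=O(e^{-2\pi s}).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Akin} E. Akin, \emph{The General Topology of Dynamical Systems}, Amer. Math. Soc., 1993.
\bibitem{BMV} J.B. van den Berg, S. Muna\`o and R.C.A.M. Vandervorst, \emph{The Poincar\'e-Bendixson Theorem and the non-linear Cauchy-Riemann equations}, arXiv:1604.05241.
\bibitem{GVVW} J.B. van den Berg, R. Ghrist, R.C. Vandervorst and W. W\'ojcik, \emph{Braid Floer homology}, J. Differential Equations 259 (2015), 1663--1721.
\bibitem{BC} C. Bonatti and S. Crovisier, \emph{Center manifolds for partially hyperbolic sets without strong unstable connections}, J. Inst. Math. Jussieu 15 (2016), 785--828; arXiv:1401.2452.
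\bibitem{CP} X.-Y. Chen and P. Pol\'a\v cik, \emph{Gradient-like structure and Morse decompositions for time-periodic one-dimensional parabolic equations}, J. Dynam. Differential Equations 7 (1995), 73--107.
\bibitem{CZZ} X. Cheng, Y. Zhang and D. Zhou, \emph{Statistical behavior of systems with nested invariant cones}, arXiv:2609.14354.
\bibitem{CLY} S.-N. Chow, W. Liu and Y. Yi, \emph{Center manifolds for invariant sets}, J. Differential Equations 168 (2000), 355--385.
\bibitem{CLM} S.-N. Chow, K. Lu and J. Mallet-Paret, \emph{Floquet bundles for scalar parabolic equations}, Arch. Rational Mech. Anal. 129 (1995), 245--304.
\bibitem{Cie} K. Ciesielski, \emph{The Poincar\'e-Bendixson Theorem: from Poincar\'e to the XXIst century}, Cent. Eur. J. Math. 10 (2012), 2110--2128.
\bibitem{Con} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conf. Ser. 38, Amer. Math. Soc., 1978.
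\bibitem{Feng} L. Feng, \emph{Semiflows strongly focusing monotone with respect to high-rank cones: II. Pseudo-ordered principle}, arXiv:2412.17071.
\bibitem{Fen} N. Fenichel, \emph{Persistence and smoothness of invariant manifolds for flows}, Indiana Univ. Math. J. 21 (1971), 193--226.
\bibitem{FMP} B. Fiedler and J. Mallet-Paret, \emph{A Poincar\'e-Bendixson theorem for scalar reaction diffusion equations}, Arch. Rational Mech. Anal. 107 (1989), 325--345.
\bibitem{HPS} M.W. Hirsch, C.C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.
\bibitem{Kuk} I. Kukavica, \emph{Inertial manifolds for second-order parabolic equations in one space dimension}, arXiv:2611.39185.
\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, Amer. Math. Soc., 2004.
\bibitem{Mie} A. Mielke, \emph{Essential manifolds for an elliptic problem in an infinite strip}, J. Differential Equations 110 (1994), 322--355.
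\bibitem{SWZ} W. Shen, Y. Wang and D. Zhou, \emph{Non-wandering points for autonomous/periodic parabolic equations on the circle}, arXiv:2009.06031.
\bibitem{Sol} Yu.K. Solntsev, \emph{On the asymptotic behaviour of integral curves of a system of differential equations} (Russian), Izv. Akad. Nauk SSSR Ser. Mat. 9 (1945), 233--240.
\bibitem{Ter} I. Tere\v s\v c\'ak, \emph{Dynamical systems with discrete Lyapunov functionals}, Ph.D. thesis, Comenius University, Bratislava, 1994.
\bibitem{Vek} I.N. Vekua, \emph{Generalized Analytic Functions}, Pergamon Press, 1962.
\bibitem{Vin} R.E. Vinograd, \emph{On the limit behavior of an unbounded integral curve} (Russian), Moskov. Gos. Univ. U\v c. Zap. 155, Mat. 5 (1952), 94--136.
\bibitem{Whi} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.
\end{thebibliography}

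\end{document}
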